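\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Exceptional modules over canonical algebras]{The matrix coefficients of exceptional modules over canonical algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

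\begin{document}

\begin{abstract}
We show that every exceptional module over a canonical algebra can be given by matrices whose entries are differences $\lambda_i-\lambda_j$ of the parameters of the algebra. For wild canonical algebras, this removes the restriction to ``almost all'' modules in a theorem of K\k{e}dzierski and Meltzer. For modules of nonzero rank we prove that the entries $0$, $1$ and $\lambda_i$ already suffice. The results hold over any field.
\end{abstract}

\maketitle

\section{Introduction}
The indecomposable representations of a Dynkin quiver can be written down using matrices with entries $0$ and $1$, a fact which goes back to Gabriel \cite{Gab72}. Ringel \cite{Rin98} extended it to the exceptional representations of any quiver by proving that they are tree modules. The corresponding problem for the canonical algebras of \cite{Rin84} is complicated by the relations, which involve parameters $\lambda_2=0,\lambda_3=1,\lambda_4,\dots,\lambda_t$. In the domestic case, explicit matrices were found by Kussin and Meltzer \cite{KuM07}. In the tubular case, Meltzer \cite{Mel07} showed that the entries $0$ and $\pm1$ suffice when $t=3$, and that differences of the parameters suffice when $t=4$; see also the algorithm in \cite{DMM10}. For wild canonical algebras, K\k{e}dzierski and Meltzer \cite{KM20} proved that ``almost all'' exceptional modules can be given by matrices with entries in
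\[ D(\lambda)=\{\lambda_i-\lambda_j \mid 2\le i,j\le t\}. \]
Their proof uses Schofield induction for sheaves on the associated weighted projective line \cite{GL87,KM13}. The sheaves appearing in this induction need not be modules, and the result applies to modules lying sufficiently far out in their orbit under the Auslander--Reiten translation of sheaves. The statement for all exceptional modules was left open.

In this paper we prove it, over any field and without any assumption on the representation type.

\begin{theorem}[Theorem~\ref{thm:all}]\label{thm:intro1}
Every exceptional module over a canonical algebra can be given by matrices with entries in $D(\lambda)$.
\end{theorem}

Proper differences turn out to be needed only for modules of rank zero, which are easily written down. For all other modules we obtain a smaller set of coefficients, and we locate every entry different from $0$ and $1$. Below, $0$ and $\omega$ denote the source and the sink of the quiver.

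\begin{theorem}[Theorem~\ref{thm:positive} and Corollary~\ref{cor:nonzero}]\label{thm:intro2}
Every exceptional module $M$ of nonzero rank over a canonical algebra can be given by matrices with entries in $\{0,1,\lambda_4,\dots,\lambda_t\}$. For $i\geq4$, the entry $\lambda_i$ occurs exactly $\min(\dim M_0,\dim M_\omega)$ times, and only in the matrix of one arrow of the $i$-th arm. In particular, if there are three arms, then the entries $0$ and $1$ suffice.
\end{theorem}

Neither the hypothesis on the rank nor the number of occurrences can be improved.

\begin{theorem}[Propositions~\ref{prop:sharp1} and~\ref{prop:sharp2}]\label{thm:intro3}
There are exceptional modules of rank zero which cannot be given by matrices with entries in $\{0,1,\lambda_4,\dots,\lambda_t\}$. If $\lambda_4,\dots,\lambda_t$ are algebraically independent over the prime field, then the number of occurrences of each of them in Theorem~\ref{thm:intro2} is the least possible.
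\end{theorem}

We do not use Schofield induction. Instead we separate a module of positive rank into a Kronecker module and a chain of linear maps for each arm. This is the module-theoretic form of the well-known description of vector bundles on a weighted projective line as parabolic bundles, see \cite{GL87,CB04}. The Kronecker module is put in its standard form, and the chains are then reduced using its automorphisms. The parameters affect which transformations are allowed, but they never enter the reduced matrices. The reduction we use is Belitski\u{\i}'s algorithm, as developed by Sergeichuk \cite{Ser00}.

Section~\ref{sec:background} fixes conventions and collects the facts we need about canonical algebras. Section~\ref{sec:reduction} treats rigid matrix problems in general. In Section~\ref{sec:nonzero} we apply this to modules of nonzero rank and obtain Theorem~\ref{thm:intro2}. The last section deals with rank zero, which completes the proof of Theorem~\ref{thm:intro1}, and establishes Theorem~\ref{thm:intro3}.

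\section{Background}\label{sec:background}
Throughout, $k$ is a field and all modules are finite dimensional. We identify modules with representations of a quiver with relations. A module $M$ is \emph{exceptional} if $\End(M)=k$ and $\Ext^1(M,M)=0$. We say that $M$ \emph{can be given by matrices with entries in} a set $D\subseteq k$ if there are bases of the spaces $M_v$ for which the matrices of all arrows have their entries in $D$.

Let $k[\eps]$ be the ring of dual numbers. We regard a self-extension of $M$ as a representation $\widetilde M$ by free $k[\eps]$-modules, satisfying the relations, together with an identification $\widetilde M/\eps\widetilde M=M$. The extension splits if and only if there is a $k[\eps]$-linear isomorphism $M\otimes k[\eps]\to\widetilde M$ which is the identity modulo $\eps$.

\subsection{Canonical algebras}
Fix integers $t\geq3$ and $p_1,\dots,p_t\geq2$, and pairwise distinct elements $\lambda_2=0,\lambda_3=1,\lambda_4,\dots,\lambda_t$ of $k$. Consider the quiver with a source $0$, a sink $\omega$ and $t$ arms
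\[ 0\xrightarrow{\alpha_{i,1}}(i,1)\xrightarrow{\alpha_{i,2}}\cdots\longrightarrow(i,p_i-1)\xrightarrow{\alpha_{i,p_i}}\omega \qquad (1\le i\le t). \]
Write $X_i=\alpha_{i,p_i}\cdots\alpha_{i,1}$ for the path along the $i$-th arm.

\begin{definition}\cite[Sec. 3.7]{Rin84}
The \emph{canonical algebra} $\Lambda$ is the path algebra of this quiver modulo the relations
\[ X_i=X_2+\lambda_iX_1\qquad(3\le i\le t). \]
The \emph{rank} of a $\Lambda$-module $M$ is $\rk M=\dim M_\omega-\dim M_0$.
\end{definition}

\begin{remark}
The relations are also commonly written as $X_i=X_2-\lambda_iX_1$. One passes between the two conventions by changing the sign of one arrow. Since $D(\lambda)=-D(\lambda)$, Theorem~\ref{thm:intro1} holds in either convention. Canonical algebras with two arms are hereditary and are covered by \cite{Rin98}.
\end{remark}

\begin{theorem}\cite[Sec. 3.7]{Rin84}\label{thm:ringel}
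Assume that $k$ is algebraically closed.
\begin{enumerate}
\item In an indecomposable $\Lambda$-module of positive rank, every arrow acts injectively.
\item The indecomposable $\Lambda$-modules of rank zero form a family of standard stable tubes. In each tube, the dimension vectors of the modules on the mouth add up to $(1,\dots,1)$.
\end{enumerate}
\end{theorem}

We only need the following consequence, in which $k$ is again arbitrary.

\begin{corollary}\label{cor:shape}
Let $M$ be an exceptional $\Lambda$-module.
\begin{enumerate}
\item If $\rk M>0$, then every arrow acts injectively.
\item If $\rk M=0$, then $\dim M_v\le1$ for all vertices $v$, and $M_v=0$ for some $v$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both $\Hom$ and $\Ext^1$ commute with field extensions, so we may assume that $k$ is algebraically closed. Then (1) is part of Theorem~\ref{thm:ringel}. In a standard stable tube with $m$ modules on its mouth, a module without self-extensions has regular length less than $m$. Its regular composition factors are therefore pairwise distinct and do not exhaust the mouth. This gives (2).
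\end{proof}

\subsection{Kronecker modules}
A \emph{Kronecker module} $K$ is a pair of linear maps $K_0\to K_\omega$. Every $\Lambda$-module $M$ has an underlying Kronecker module, given by $X_1,X_2\colon M_0\to M_\omega$.

Let $H_d\subseteq k[Y,Z]$ be the space of homogeneous polynomials of degree $d$, with $H_d=0$ for $d<0$. We always equip $H_d$ with its basis of monomials. For $a\geq0$, let $P_a$ be the Kronecker module given by the multiplications $Y,Z\colon H_{a-1}\to H_a$. Recall that $\Hom(P_a,P_b)=H_{b-a}$, acting by multiplication. The next lemma is standard.

\begin{lemma}\label{lem:kronecker}
Let $K$ be a Kronecker module with $\Ext^1(K,K)=0$ and $\dim K_0<\dim K_\omega$. Then $K\cong P_{a+1}^s\oplus P_a^r$ for some $a,s\geq0$ and $r\geq1$.
\end{lemma}

\begin{proof}
By Kronecker's classification, an indecomposable Kronecker module is some $P_a$, or has dimension vector $(b,b)$ or $(b+1,b)$. The Euler form is $\langle x,y\rangle=x_0y_0+x_\omega y_\omega-2x_0y_\omega$. Since $\dim K_0<\dim K_\omega$, some $P_a$ is a summand of $K$, and we choose $a$ minimal. We have
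\[ \langle(b,b),(b,b)\rangle=0,\qquad \langle(b+1,b),(a,a+1)\rangle=-a-b-2,\qquad \langle(b,b+1),(a,a+1)\rangle=a-b+1. \]
As $\Ext^1(K,K)=0$, the first two equalities show that every indecomposable summand of $K$ is some $P_b$. The third shows that $b\le a+1$.
\end{proof}

\section{Normal forms for rigid matrix problems}\label{sec:reduction}
In this section we show that a rigid matrix can be conjugated to a $0$--$1$ matrix, whatever the coefficients of the equations defining the admissible transformations. The algebras below are the reduced matrix algebras of \cite{Ser00}, and the proof follows the steps of Belitski\u{\i}'s algorithm as presented there. Rigidity excludes the only step in which eigenvalues arise. We give the full argument, since we need it over an arbitrary field.

\begin{definition}
Let $n\geq1$. A \emph{coloured partition} $\pi$ of $\{1,\dots,n\}$ is a partition into nonempty intervals $I_1<\dots<I_l$, called \emph{stripes}, together with a colouring of the stripes in which all stripes of a given colour $c$ have the same size $m_c$. It divides a matrix $x\in\Mat_n(k)$ into blocks $x_{uv}$, with rows $I_u$ and columns $I_v$.
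\begin{enumerate}
\item We denote by $S_\pi\cong\prod_c\Mat_{m_c}(k)$ the algebra of block diagonal matrices in which stripes of the same colour carry equal blocks.
\item A subalgebra $R\subseteq\Mat_n(k)$ is \emph{$\pi$-triangular} if $R=S_\pi\oplus J$, where $J$ is the set of strictly block upper triangular matrices in $R$.
\end{enumerate}
\end{definition}

Note that $J$ is then a nilpotent ideal of $R$.

\begin{definition}
A \emph{site} of $\pi$ is a pair $(c,e)$, where $c$ is a colour and $1\le e\le m_c$. The $e$-th index of a stripe of colour $c$ is said to have site $(c,e)$. For $x\in\Mat_n(k)$, the graph $\Gamma_\pi(x)$ has the sites as vertices. It has one edge for each nonzero entry of $x$, joining the site of its row to the site of its column.
\end{definition}

This graph may have loops and multiple edges, and these count as cycles. We write $[r,x]=rx-xr$ and $C_R(x)=\{r\in R\mid [r,x]=0\}$. In the next proposition we are interested in the case $y=0$. The general case is needed for the induction.

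\begin{proposition}\label{prop:reduction}
Let $R\subseteq\Mat_n(k)$ be $\pi$-triangular, and let $N\subseteq\Mat_n(k)$ be an $R$-subbimodule spanned by matrix units. Let $y$ be a matrix commuting with $S_\pi$, and let $x\in y+N$ satisfy $[R,x]=N$. Then there is $g\in R^\times$ such that $z=gxg^{-1}-y$ is a $0$--$1$ matrix in $N$ and $\Gamma_\pi(z)$ is a forest. If $C_R(x)=k$, then $g$ can be chosen so that $\Gamma_\pi(z)$ is a tree.
\end{proposition}

\begin{proof}
Write $S=S_\pi$ and $R=S\oplus J$. For $g\in R^\times$ we have
\begin{equation}\label{eq:conj}
gxg^{-1}=x+[g,x]g^{-1}\in y+N,
\end{equation}
so the hypotheses are preserved when $x$ is replaced by a conjugate.

We use induction on $\dim N$. If $N=0$, then $z=0$ and $C_R(x)=R$. If this algebra is $k$, then there is only one site, and the claim follows.

Assume that $N\neq0$. The matrices supported in a given block form a simple $S$-bimodule. As $N$ is an $S$-bimodule spanned by matrix units, it is a sum of such blocks. Among the blocks $(u,v)$ in $N$, choose the one with $u$ maximal and, subject to this, with $v$ minimal. Call it $B$, let $N'$ be the sum of the remaining blocks of $N$, and let $\beta\colon N\to B$ be the projection. For $j\in J$ and $w\in N$, the choice of $(u,v)$ gives
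\[ (jw)_{uv}=\sum_{q>u}j_{uq}w_{qv}=0,\qquad (wj)_{uv}=\sum_{q<v}w_{uq}j_{qv}=0. \]
Hence $JN+NJ\subseteq N'$, and in particular $N'$ is an $R$-subbimodule.

Since $[R,x]=N$ and $x-y\in N$, we have $[R,y]\subseteq N$. Define $\partial\colon J\to B$ by $\partial(j)=\beta([j,y])$. This is a map of $S$-bimodules, because $y$ commutes with $S$. It is therefore surjective or zero. Putting $b=\beta(x-y)$, we have
\begin{equation}\label{eq:beta}
\beta([s+j,x])=[s,b]+\partial(j)\qquad(s\in S,\ j\in J).
\end{equation}
In each of the two cases we first replace $x$ by a conjugate, and then describe
\[ R'=\{r\in R\mid [r,x]\in N'\}. \]
This is a subalgebra of $R$, since $N'$ is a bimodule. It contains $C_R(x)$, and $[R,x]=N$ implies $[R',x]=N'$.

\begin{enumerate}
\item Assume that $\partial$ is surjective, and choose $j\in J$ with $\partial(j)=-b$. By \eqref{eq:conj}, \eqref{eq:beta} and $NJ\subseteq N'$, conjugation by $1+j$ replaces $b$ by $b+\partial(j)=0$. So we may assume that $b=0$. Then $R'=S\oplus\ker\partial$ is $\pi'$-triangular for $\pi'=\pi$.

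\item Assume that $\partial=0$. Then \eqref{eq:beta} gives $[S,b]=B$. Let $c$ and $d$ be the colours of $I_u$ and $I_v$, and view $b$ as an $m_c\times m_d$ matrix. If $c=d$, then the linear endomorphism $s\mapsto sb-bs$ of $\Mat_{m_c}(k)$ would be surjective, although it kills the identity. Hence $c\neq d$, and every $m_c\times m_d$ matrix has the form $s_cb-bs_d$. All such matrices map $\ker b$ into $\im b$, so $b$ is injective or surjective. Conjugation by $S^\times$ fixes $y$, so we may assume that
\[ b=\begin{pmatrix}I\\0\end{pmatrix}\ \text{ if } m_c\geq m_d,\qquad b=\begin{pmatrix}0&I\end{pmatrix}\ \text{ if } m_c<m_d. \]
By \eqref{eq:beta} we have $R'=C_S(b)\oplus J$. An element of $S$ lies in $C_S(b)$ if and only if, respectively,
\[ s_c=\begin{pmatrix}s_d&*\\0&*\end{pmatrix}\qquad\text{or}\qquad s_d=\begin{pmatrix}*&*\\0&s_c\end{pmatrix}. \]
If $m_c\geq m_d$, cut off the first $m_d$ indices of every stripe of colour $c$, and make them a stripe of colour $d$. If $m_c<m_d$, cut off the last $m_c$ indices of every stripe of colour $d$, and make them a stripe of colour $c$. The remainders keep their colour, and are discarded if empty. Let $\pi'$ be the resulting coloured partition. Then $C_S(b)=S_{\pi'}\oplus U$, where both $U$ and $J$ consist of strictly block upper triangular matrices for $\pi'$. Thus $R'$ is $\pi'$-triangular.
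\end{enumerate}

In both cases $y'=y+b$ commutes with $S_{\pi'}$, and $x\in y'+N'$. Moreover $C_{R'}(x)=C_R(x)$. By induction there is $g\in (R')^\times$ such that $z'=gxg^{-1}-y'$ is a $0$--$1$ matrix in $N'$ and $\Gamma_{\pi'}(z')$ is a forest, which is a tree if $C_R(x)=k$. The matrices $b$ and $z'$ have disjoint supports, so $z=gxg^{-1}-y=b+z'$ is a $0$--$1$ matrix in $N$.

In the first case $\Gamma_\pi(z)=\Gamma_{\pi'}(z')$. In the second case the edges coming from $b$ form a matching between sites of colour $c$ and sites of colour $d$, and contracting this matching turns $\Gamma_\pi(z)$ into $\Gamma_{\pi'}(z')$. So $\Gamma_\pi(z)$ is a forest, and it is a tree whenever $\Gamma_{\pi'}(z')$ is.
\end{proof}

\section{Exceptional modules of nonzero rank}\label{sec:nonzero}
We now translate the description of exceptional modules of positive rank into a matrix problem to which Proposition~\ref{prop:reduction} applies. The first step is to identify the underlying Kronecker module.

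\begin{lemma}\label{lem:underlying}
Let $M$ be an exceptional $\Lambda$-module of positive rank. Then its underlying Kronecker module is isomorphic to $P_{a+1}^s\oplus P_a^r$ for some $a,s\geq0$ and $r\geq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kronecker}, it suffices to show that every self-extension of the Kronecker module splits. Such an extension is given by maps $X_1+\eps T_1$ and $X_2+\eps T_2$ with $T_1,T_2\colon M_0\to M_\omega$. Put $T_i=T_2+\lambda_iT_1$ for $i\geq3$.

By Corollary~\ref{cor:shape}(1), the path from $0$ to $(i,p_i-1)$ acts by an injective map $\iota_i$. Choose $T_i'\colon M_{(i,p_i-1)}\to M_\omega$ with $T'_i\iota_i=T_i$. In $M\otimes k[\eps]$, add $\eps T_i'$ to the last arrow of the $i$-th arm, for every $i$. The $i$-th arm then composes to $X_i+\eps T_i$, so the relations still hold. We obtain a self-extension of $M$ which restricts to the given one. It splits because $M$ is exceptional, and hence so does its restriction.
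\end{proof}

\begin{setting}\label{set:main}
Fix $a,s\geq0$ and $r\geq1$, and put $\rho=r+s$ and $K=P_{a+1}^s\oplus P_a^r$. Thus
\[ K_0=H_a^s\oplus H_{a-1}^r,\qquad K_\omega=H_{a+1}^s\oplus H_a^r. \]
Define linear forms $\ell_i$, and points $z_i\in k^2$ at which they vanish, by
\[ \ell_1=Y,\quad z_1=(0,1),\qquad\text{and}\qquad \ell_i=Z+\lambda_iY,\quad z_i=(1,-\lambda_i)\quad(i\geq2). \]
Evaluation at $z_i$ gives an exact sequence
\begin{equation}\label{eq:ev}
0\longrightarrow K_0\xrightarrow{\ \ell_i\ }K_\omega\xrightarrow{\ \ev_i\ }k^\rho\longrightarrow0.
\end{equation}
Let $\sigma_i\colon k^\rho\to K_\omega$ send the $e$-th unit vector to a monomial in the $e$-th summand $H_d$ of $K_\omega$, namely to $Z^d$ if $i=1$ and to $Y^d$ if $i\geq2$. Then $\ev_i\sigma_i$ is the identity.
\end{setting}

Although $\ev_i$ involves powers of $\lambda_i$, its section $\sigma_i$ is a coordinate inclusion. Only $\sigma_i$ will appear in our matrices.

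\begin{definition}\label{def:Mf}
An \emph{arm datum} $f$ consists of spaces $F_{i,j}=k^{n_{i,j}}$ and matrices $f_{i,j}\colon F_{i,j}\to F_{i,j+1}$ for $1\le i\le t$ and $1\le j<p_i$, where $F_{i,p_i}=k^\rho$. The module $M(f)$ has the spaces $K_0$, $K_0\oplus F_{i,j}$ and $K_\omega$ at the vertices $0$, $(i,j)$ and $\omega$. Its arrows act by
\[ \alpha_{i,1}=\begin{pmatrix}I\\0\end{pmatrix},\qquad
\alpha_{i,j}=\begin{pmatrix}I&0\\0&f_{i,j-1}\end{pmatrix}\quad(1<j<p_i),\qquad
\alpha_{i,p_i}=\begin{pmatrix}\ell_i&\sigma_if_{i,p_i-1}\end{pmatrix}. \]
\end{definition}

The path $X_i$ acts on $M(f)$ by $\ell_i$, so the relations hold. The same definition makes sense over $k[\eps]$, with all spaces tensored by $k[\eps]$.

\begin{lemma}\label{lem:dense}
Assume Setting~\ref{set:main}.
\begin{enumerate}
\item Every $\Lambda$-module whose underlying Kronecker module is isomorphic to $K$ is isomorphic to $M(f)$ for some arm datum $f$.
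\item Every self-extension of $M(f)$ is equivalent to $M(f+\eps f')$ for some arm datum $f'$ with the same spaces as $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify the underlying Kronecker module of the given module $M$ with $K$. By the relations, $X_i$ acts by $\ell_i$. Let $\kappa_i\colon K_\omega\to K_0$ be the left inverse of $\ell_i$ with kernel $\im\sigma_i$. The composite
\[ M_{(i,j)}\longrightarrow M_\omega\xrightarrow{\ \kappa_i\ }K_0, \]
where the first map is the path along the arm, is a left inverse of the path $M_0\to M_{(i,j)}$. Let $F_{i,j}$ be its kernel, so that $M_{(i,j)}=K_0\oplus F_{i,j}$. The arrows send $F_{i,j}$ into $F_{i,j+1}$ for $j<p_i-1$, and send $F_{i,p_i-1}$ into $\im\sigma_i$. Choosing bases of the $F_{i,j}$ gives the required form.

(2) Let $\widetilde M$ be a self-extension of $M(f)$. Since $\Ext^1(K,K)=0$, we can identify its underlying Kronecker module with $K\otimes k[\eps]$ by an isomorphism which is the identity modulo $\eps$. Now repeat the construction in (1) over $k[\eps]$. The kernels are direct summands of free modules, hence free, and they reduce modulo $\eps$ to the spaces $F_{i,j}$ of $f$. Lifting the standard bases of these spaces gives the claim.
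\end{proof}

We next describe the morphisms. Fix the dimensions $n_{i,j}$, and let
\[ V=\bigoplus_{i=1}^t\bigoplus_{j=1}^{p_i}F_{i,j},\qquad N=\bigoplus_{i=1}^t\bigoplus_{j=1}^{p_i-1}\Hom_k(F_{i,j},F_{i,j+1})\subseteq\End_k(V). \]
Arm data with these dimensions are the elements of $N$. An endomorphism of $K$ is a matrix
\[ \gamma=\begin{pmatrix}\gamma'&h\\0&\gamma''\end{pmatrix} \]
with $\gamma'\in\Mat_s(k)$, $\gamma''\in\Mat_r(k)$ and $h$ an $s\times r$ matrix of linear forms. It satisfies $\ev_i\gamma=\gamma(z_i)\ev_i$. We let the algebra
\[ R=\End(K)\times\prod_{i=1}^t\prod_{j=1}^{p_i-1}\End_k(F_{i,j}) \]
act on $V$, with $\gamma$ acting on $F_{i,p_i}=k^\rho$ by $\gamma(z_i)$. The action is faithful, because a linear form vanishing at $z_1$ and $z_2$ is zero. So $R$ is a subalgebra of $\End_k(V)$, and $N$ is an $R$-subbimodule spanned by matrix units.

\begin{lemma}\label{lem:hom}
For $f,\tilde f\in N$ there is a linear bijection, compatible with composition,
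\[ \Hom_\Lambda(M(f),M(\tilde f))\cong\{g\in R\mid gf=\tilde fg\}. \]
The same holds over $k[\eps]$, compatibly with reduction modulo $\eps$.
\end{lemma}

\begin{proof}
Put $\bar f_{i,j}=f_{i,p_i-1}\cdots f_{i,j}\colon F_{i,j}\to k^\rho$. By \eqref{eq:ev}, the map $(m,e)\mapsto(\ell_im+\sigma_i\bar f_{i,j}e,\,e)$ identifies $M(f)_{(i,j)}$ with
\[ \{(w,e)\in K_\omega\oplus F_{i,j}\mid \ev_i(w)=\bar f_{i,j}(e)\}. \]
The first arrow of the arm becomes $m\mapsto(\ell_im,0)$, the middle arrows become $(w,e)\mapsto(w,f_{i,j}e)$, and the last arrow becomes $(w,e)\mapsto w$.

Let $g=(\gamma,(g_{i,j}))$ satisfy $gf=\tilde fg$. Then $\gamma$ and the maps $(w,e)\mapsto(\gamma w,g_{i,j}e)$ define a homomorphism $M(f)\to M(\tilde f)$.

Conversely, a homomorphism restricts to an endomorphism $\gamma$ of $K$. It also induces maps on the cokernels of the paths starting at $0$. These cokernels are the spaces $F_{i,j}$ for $1\le j\le p_i$, and the map induced on $F_{i,p_i}$ is $\gamma(z_i)$. We thus obtain $g\in R$ with $gf=\tilde fg$. The two constructions are mutually inverse, since $(w,e)$ is determined by its images in $K_\omega$ and in $F_{i,j}$.

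The sequence \eqref{eq:ev} remains exact after tensoring with $k[\eps]$, and the $k[\eps]$-linear endomorphisms of $K\otimes k[\eps]$ form the algebra $\End(K)\otimes k[\eps]$. So the same argument applies over $k[\eps]$.
\end{proof}

\begin{proposition}\label{prop:criterion}
For $f\in N$, the module $M(f)$ is exceptional if and only if $C_R(f)=k$ and $[R,f]=N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hom} we have $\End(M(f))\cong C_R(f)$. By the same lemma, the self-extension $M(f+\eps f')$ splits if and only if there is $g\in R$ with
\[ (1+\eps g)f=(f+\eps f')(1+\eps g), \]
that is, with $f'=[g,f]$. Together with Lemma~\ref{lem:dense}(2), this shows that $\Ext^1(M(f),M(f))=0$ if and only if $[R,f]=N$.
\end{proof}

It remains to exhibit $R$ as a triangular algebra. Order the standard basis of $V$ by listing the spaces $F_{i,j}$ one after another. Each $F_{i,j}$ with $j<p_i$ forms one stripe, with a colour of its own. Each $F_{i,p_i}=k^s\oplus k^r$ forms two stripes, with $k^s$ coming first. The $t$ stripes $k^s$ share one colour, and the $t$ stripes $k^r$ share another. Empty stripes are omitted. Call this coloured partition $\pi$.

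The elements of $R$ with $h=0$ form exactly the algebra $S_\pi$. The elements in which all components other than $h$ vanish are strictly block upper triangular, and they form a complement to $S_\pi$. Hence $R$ is $\pi$-triangular, and we can prove the main result of this section.

\begin{theorem}\label{thm:positive}
Let $M$ be an exceptional $\Lambda$-module of rank $\rho>0$. Write $\dim M_0=a\rho+s$ with $0\le s<\rho$, and put $r=\rho-s$ and $n_{i,j}=\dim M_{(i,j)}-\dim M_0$. Then $M\cong M(f)$ for an arm datum $f$ consisting of $0$--$1$ matrices such that $\Gamma_\pi(f)$ is a tree. In particular, $f$ has exactly $\rho-1+\sum_{i,j}n_{i,j}$ nonzero entries.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:underlying} and~\ref{lem:dense}(1), we have $M\cong M(x)$ for some arm datum $x$. Comparing dimensions shows that $a$, $r$, $s$ and $n_{i,j}$ are as stated. By Proposition~\ref{prop:criterion} we have $C_R(x)=k$ and $[R,x]=N$. Proposition~\ref{prop:reduction}, applied with $y=0$, gives $g\in R^\times$ such that $f=gxg^{-1}$ is a $0$--$1$ matrix and $\Gamma_\pi(f)$ is a tree. Then $M(x)\cong M(f)$ by Lemma~\ref{lem:hom}. The last statement follows because $\pi$ has $\rho+\sum_{i,j}n_{i,j}$ sites.
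\end{proof}

\begin{corollary}\label{cor:nonzero}
Let $M$ be an exceptional $\Lambda$-module of nonzero rank. Then $M$ can be given by matrices with entries in $\{0,1,\lambda_4,\dots,\lambda_t\}$, in such a way that each $\lambda_i$ with $i\geq4$ occurs exactly $\min(\dim M_0,\dim M_\omega)$ times. It occurs only in the matrix of $\alpha_{i,p_i}$ if $\rk M>0$, and only in the matrix of $\alpha_{i,1}$ if $\rk M<0$.
\end{corollary}

\begin{proof}
Assume first that $\rk M>0$. Take $f$ as in Theorem~\ref{thm:positive}, and consider the matrices of Definition~\ref{def:Mf}. As $\sigma_i$ is a coordinate inclusion, $\sigma_if_{i,p_i-1}$ is a $0$--$1$ matrix. So is $\ell_1$. For $i\geq2$, the map $\ell_i$ sends a monomial $m$ to $Zm+\lambda_iYm$. Each of its $\dim M_0$ columns therefore has one entry $1$, one entry $\lambda_i$, and zeros elsewhere. This proves the claim.

Reversing each arm gives an isomorphism $\Lambda^{\mathrm{op}}\cong\Lambda$ which interchanges $0$ and $\omega$. Combined with $\Hom_k(-,k)$, it gives a duality on $\Lambda$-modules which preserves exceptional modules, changes the sign of the rank and transposes all matrices. The case $\rk M<0$ follows.
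\end{proof}

\begin{example}
Let $p_1=\dots=p_t=2$, so that $\Lambda$ is wild for $t\geq5$. Take any $a\geq0$, and let $s=t-2$, $r=1$ and $n_{i,1}=1$ for all $i$. An arm datum is then a list of $t$ vectors in $k^{t-1}$. In terms of the unit vectors, let
\[ f_{1,1}=f_{2,1}=e_{t-1},\qquad f_{i,1}=e_{i-2}+e_{t-1}\quad(3\le i\le t). \]
Consider an element of $C_R(f)$. The first two vectors force $h(z_1)=h(z_2)=0$, so $h=0$. The remaining vectors then force the element to be a scalar. Since
\[ \dim R-1=(t-1)^2+t-1=t(t-1)=\dim N, \]
we get $[R,f]=N$. Hence $M(f)$ is exceptional of rank $t-1$, by Proposition~\ref{prop:criterion}. For $t=5$ and $a=0$, it has dimension $3$ at the source, $7$ at the sink and $4$ at every other vertex.
\end{example}

\begin{remark}
In this example the datum $f$ is the same for all fields and parameters. We do not claim this in general, since which case occurs at a given step in the proof of Proposition~\ref{prop:reduction} may depend on both.
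\end{remark}

\section{The remaining modules and sharpness}
We now treat the modules of rank zero. It is here that differences of the parameters appear.

\begin{lemma}\label{lem:rankzero}
Every exceptional $\Lambda$-module $M$ of rank zero can be given by matrices with entries in $D(\lambda)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:shape}(2), all spaces $M_v$ have dimension at most one, and one of them is zero. If $M_0=M_\omega=0$, then $M$ is supported on a linearly oriented quiver, and all nonzero arrows can be scaled to $1$.

Assume that $M_0$ and $M_\omega$ are one-dimensional. After choosing bases for them, each path $X_j$ acts by a scalar $x_j$. The space at an inner vertex of some arm is zero, so $x_i=0$ for some $i$. We distinguish two cases.
\begin{enumerate}
\item If $x_1=0$, then $x_j=x_2$ for all $j\geq2$. Rescaling the basis of $M_\omega$, we may assume that $x_2\in\{0,1\}$.
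\item If $x_1\neq0$, we rescale so that $x_1=1$. Then $i\geq2$ and $x_2=-\lambda_i$. Hence $x_j=\lambda_j-\lambda_i$ for all $j\geq2$.
\end{enumerate}
In both cases all $x_j$ lie in $D(\lambda)$. It remains to choose bases at the inner vertices. If $x_j\neq0$, we choose them so that all arrows of the $j$-th arm act by $1$, except for the last, which then acts by $x_j$. If $x_j=0$, then some arrow of the arm acts by zero. No string of nonzero arrows in this arm joins $0$ to $\omega$, so all its nonzero arrows can be scaled to $1$.
\end{proof}

\begin{theorem}\label{thm:all}
Every exceptional $\Lambda$-module can be given by matrices with entries in $D(\lambda)$.
\end{theorem}

\begin{proof}
Since $\lambda_2=0$ and $\lambda_3=1$, we have $\{0,1,\lambda_4,\dots,\lambda_t\}\subseteq D(\lambda)$. The result follows from Corollary~\ref{cor:nonzero} and Lemma~\ref{lem:rankzero}.
\end{proof}

We finish with the two statements making up Theorem~\ref{thm:intro3}.

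\begin{proposition}\label{prop:sharp1}
Let $k=\mathbb{R}$ and assume that $\lambda_4,\dots,\lambda_t$ are positive. Then there is an exceptional $\Lambda$-module of rank zero which cannot be given by matrices with entries in $\{0,1,\lambda_4,\dots,\lambda_t\}$.
\end{proposition}

\begin{proof}
Let $W$ be zero at the inner vertices of the third arm, and one-dimensional at all other vertices. Let the last arrow of the $j$-th arm act by $\lambda_j-1$ for $j\neq1,3$, and let all other arrows outside the third arm act by $1$. The relations hold, and $\End(W)=k$.

In a self-extension of $W$, the path $X_3$ acts by zero and $X_1$ acts by a unit, which we may rescale to $1$. The relations then force $X_j=\lambda_j-1$ for all $j\geq2$. Rescaling at the inner vertices shows that the extension splits. So $W$ is exceptional.

For any choice of bases we have $X_2=-X_1\neq0$ on $W$. Hence some arrow acts by a negative number.
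\end{proof}

\begin{proposition}\label{prop:sharp2}
Let $i\geq4$, and let $k'\subseteq k$ be a subfield over which $\lambda_i$ is transcendental. Let $M$ be an exceptional $\Lambda$-module of nonzero rank, given by matrices with entries in $k'(\lambda_i)$. Then at least $\min(\dim M_0,\dim M_\omega)$ of the entries lie outside $k'$.
\end{proposition}

\begin{proof}
Let $\delta$ be the derivation $d/d\lambda_i$ of $k'(\lambda_i)$, applied to matrices entrywise. Differentiating the relation $X_i=X_2+\lambda_iX_1$ gives
\[ X_1=\delta(X_i)-\delta(X_2)-\lambda_i\delta(X_1). \]
By the product rule, the right-hand side is a sum with one term for each arrow $\alpha$ in the arms $1$, $2$ and $i$, and this term has $\delta(\alpha)$ as a factor. The rank of the matrix $\delta(\alpha)$ is at most the number of entries of $\alpha$ outside $k'$. So the total number of such entries is at least the rank of the matrix $X_1$. By Corollary~\ref{cor:shape}(1) and its dual, this rank is $\min(\dim M_0,\dim M_\omega)$.
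\end{proof}

If $\lambda_4,\dots,\lambda_t$ are algebraically independent over the prime field, we may take for $k'$ the subfield generated by the $\lambda_j$ with $j\neq i$. This completes the proof of Theorem~\ref{thm:intro3}.

\begin{thebibliography}{DMM10}

\bibitem[CB04]{CB04}
W. Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. Inst. Hautes \'Etudes Sci. 100 (2004).

\bibitem[DMM10]{DMM10}
P. Dowbor, H. Meltzer and A. Mr\'oz, \emph{An algorithm for the construction of exceptional modules over tubular canonical algebras}, J. Algebra 323 (2010).

\bibitem[Gab72]{Gab72}
P. Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. 6 (1972).

\bibitem[GL87]{GL87}
W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, in: Singularities, Representation of Algebras, and Vector Bundles, Lecture Notes in Math. 1273, Springer, 1987.

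\bibitem[KM13]{KM13}
D. K\k{e}dzierski and H. Meltzer, \emph{Schofield induction for sheaves on weighted projective lines}, Comm. Algebra 41 (2013).

\bibitem[KM20]{KM20}
D. K\k{e}dzierski and H. Meltzer, \emph{Exceptional modules over wild canonical algebras}, Colloq. Math. 162 (2020).

\bibitem[KuM07]{KuM07}
D. Kussin and H. Meltzer, \emph{Indecomposable modules for domestic canonical algebras}, J. Pure Appl. Algebra 211 (2007).

\bibitem[Mel07]{Mel07}
H. Meltzer, \emph{Exceptional modules for tubular canonical algebras}, Algebr. Represent. Theory 10 (2007).

\bibitem[Rin84]{Rin84}
C. M. Ringel, \emph{Tame Algebras and Integral Quadratic Forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem[Rin98]{Rin98}
C. M. Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. 275--276 (1998).

\bibitem[Ser00]{Ser00}
V. V. Sergeichuk, \emph{Canonical matrices for linear matrix problems}, Linear Algebra Appl. 317 (2000).

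\end{thebibliography}

\end{document}
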